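\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}} \newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\tilde}{\widetilde}
\title[Discrete conformal mappings without a rigidity assumption]{Convergence of discrete conformal mappings without a rigidity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mappings defined by circle packing, vertex scaling, and their relatives are expected to approximate conformal maps. Glickenstein and Sidbury proved this on Riemannian surfaces, assuming a quantitative local rigidity condition, a bound on the conformal factors, and uniform fullness of both triangulations. We remove the rigidity condition, the bound, and every assumption on the shape of the image triangles, for all structures satisfying the standard sign conditions. Nondegeneracy of the domain triangles and their edge centers is enough to give convergence of first derivatives and the rigidity estimate at its optimal rate. Examples show that none of these remaining assumptions can be dropped. For vertex scaling of planar Delaunay triangulations we also remove nondegeneracy, proving the conjecture of Luo, Luo, Rao, and Zhao that discrete Riemann mappings converge to the Riemann mapping.
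\end{abstract}

\maketitle

\section{Introduction}

Rodin and Sullivan \cite{RS} proved Thurston's conjecture that circle packings approximate the Riemann mapping. Their proof rests on the rigidity of the infinite hexagonal packing. Luo-Sun-Wu \cite{LSW} and Lin-Liu \cite{LL} proved the analogues for vertex scaling, again using rigidity of the hexagonal lattice. Glickenstein and Sidbury \cite{GS} passed to Riemannian surfaces, arbitrary combinatorics, and general discrete conformal structures. There rigidity becomes a hypothesis, called Local Discrete Conformal Rigidity (LDCR). To obtain a conformal limit they assume that LDCR holds at a linear rate (properness), that the ratios of the conformal factors are bounded, and that the triangles of both triangulations are nondegenerate and of one common size (fullness).

In practice one chooses the domain triangulation and knows little about its image, so these hypotheses are hard to verify. This paper does without them.

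Let $(M,g)$ and $(\tilde M,\tilde g)$ be connected complete Riemannian surfaces and let $\Omega\subset M$ be open and connected. We consider geodesic triangulations of regions $\Omega_n\subset M$ and $\tilde\Omega_n\subset\tilde M$ with the same combinatorics and with discrete conformal factors $f_n$ and $\tilde f_n$. We call the sequence \emph{regular} if the structures satisfy the usual sign conditions, the domain triangles and their edge centers do not degenerate, the domain edges have length at most $\epsilon_n\to0$, and the image triangles shrink and do not escape to infinity (see Definition \ref{def:regular}). The sizes of the triangles may vary, and neither triangulation has to be Delaunay.

\begin{theorem}\label{thm:main}
Let $\{\Phi_n\}$ be the barycentric discrete conformal maps of a regular sequence, and let $u_n=\tilde f_n-f_n$. After passing to a subsequence, one of the following holds, with convergence uniform on compact sets.
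\begin{enumerate}
\item[(i)] $\Phi_n$ converges to a conformal embedding $\Phi:\Omega\to\tilde M$. If $\Phi^*\tilde g=e^Fg$, then $d\Phi_n\to d\Phi$ and $\Phi_n^*\tilde g\to e^Fg$ in $L^\infty$, and $2u_n\to F$ on vertices. For each compact $K\subset\Omega$ there is a constant $C$ such that, for large $n$,
\begin{equation}\label{eq:rate}
|u_n(v)-u_n(w)|\le C\epsilon_n,\qquad |\Phi_n^*\tilde g-e^{2u_n(v)}g|_g\le C\epsilon_n
\end{equation}
on every triangle that meets $K$ and has $v,w$ among its vertices.
\item[(ii)] $\Phi_n$ converges to a constant and $\Phi_n^*\tilde g\to0$.
\item[(iii)] $\tilde M$ is a sphere and $\Phi_n$ converges to a constant on $\Omega$ minus one point.
\end{enumerate}
\end{theorem}

Conformal maps are allowed to reverse orientation here. Cases (ii) and (iii) already occur for M\"obius transformations and are excluded by a normalization. The first estimate in \eqref{eq:rate} is LDCR with properness on compact sets, now obtained as a conclusion. Its order is optimal.

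One would like to assume only that the triangles shrink. Section \ref{sec:examples} shows that this is not enough: if any one of the sign or nondegeneracy conditions is omitted, the limit can be a diffeomorphism that is not conformal. For vertex scaling in the plane, however, the Delaunay condition replaces all assumptions on shape, even when edge flips are allowed. The following proves \cite[Conjecture 1.7]{LLRZ}. The definitions are in Section \ref{sec:delaunay}.

\begin{theorem}\label{thm:delaunay}
Let $\Omega\subsetneq\C$ be a simply connected domain and let $\Phi:\Omega\to\D$ be a Riemann mapping with $\Phi(p)=0$. Let $V_n$ be a discrete approximation of $\Omega$ that contains $p$ and is a $1/n$-net. Let $\phi_n$ be its discrete Riemann mapping with $\phi_n(p)=0$, and let $H_n$ be the scale factor of $\phi_n$. Then there are angles $\theta_n$ such that $e^{i\theta_n}\phi_n\to\Phi$ and $H_n\to|\Phi'|$ uniformly on compact subsets of $\Omega$.
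\end{theorem}

There is no maximum principle in the setting of Theorem \ref{thm:main}. We treat the equality of angle sums as an elliptic equation in divergence form and test it against a small power of $e^{u_n}$. The key estimate is Proposition \ref{prop:key}, which holds however degenerate the image triangle is. It gives H\"older continuity wherever $u_n$ is bounded above (Section \ref{sec:factors}), and a rescaling argument supplies that bound (Section \ref{sec:convergence}). Theorem \ref{thm:delaunay} comes from a discrete Schwarz-Pick lemma, applied to disks that are nearly half-planes.

\section{Discrete conformal maps}

\subsection{Discrete conformal structures}
Let $T$ be a triangulation with real weights $\alpha_i$ on vertices and $\eta_{ij}$ on edges. As in \cite{GT,GS}, a \emph{discrete conformal factor} is a function $f$ on the vertices such that the lengths
\begin{equation}\label{eq:length}
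\ell_{ij}^2=w_i+w_j+2p_{ij},\qquad w_i=\alpha_ie^{2f_i},\quad p_{ij}=\eta_{ij}e^{f_i+f_j},
\end{equation}
make every face a nondegenerate flat triangle. The sign conditions we use are those of Xu \cite{Xu}: at every corner $i$ of every triangle $ijk$,
\begin{equation}\label{eq:S}\tag{S}
\alpha_i\ge0,\qquad \alpha_i\eta_{jk}+\eta_{ij}\eta_{ik}\ge0 .
\end{equation}
They hold whenever $\alpha,\eta\ge0$. This includes vertex scaling ($\alpha=0$), circle packing ($\alpha=\eta=1$), Thurston's circle patterns, and packings with nonnegative inversive distances.

The edge center divides the edge $ij$ in the proportions
\[
t_{ij}=\frac{\partial\log\ell_{ij}}{\partial f_i}=\frac{w_i+p_{ij}}{\ell_{ij}^2},\qquad t_{ij}+t_{ji}=1 .
\]

\begin{definition}
Let $0<\vartheta\le1/2$. A triangle is \emph{$\vartheta$-regular} if its three flat angles $\theta_i$ and its six numbers $t_{ij}$ are all at least $\vartheta$.
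\end{definition}

For vertex scaling $t_{ij}=1/2$, and for circle packing $t_{ij}/t_{ji}=\tan(\theta_j/2)/\tan(\theta_i/2)$. In these two cases regularity is just a lower bound on the angles.

\subsection{Riemannian barycentric coordinates}
All geodesic triangles are assumed to lie in convex balls small enough for centers of mass to be unique. If the vertices are $z_1,z_2,z_3$, the \emph{barycentric map} $\Psi$ sends a point $\lambda$ of the standard simplex $\Delta$ to the minimizer of $\sum\lambda^id^2(\cdot,z_i)$. Let $g^\Delta$ be the flat metric on $\Delta$ with the same edge lengths. We need a form of the estimates of \cite{DGW} that does not depend on shape.

\begin{lemma}\label{lem:bary}
Consider geodesic triangles in a fixed compact set whose longest side $\ell$ is sufficiently small. Their angles differ from the flat angles by $O(\ell^2)$. For $\xi$ tangent to $\Delta$ we have $\Psi^*g(\xi,\xi)=g^\Delta(\xi,\xi)+O(\ell^4|\xi|^2)$, and in a fixed chart $d\Psi(\xi)=\sum\xi^iz_i+O(\ell^2|\xi|)$.
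\end{lemma}

\begin{proof}
By triangle comparison, each angle lies between the corresponding angles in constant curvatures $-C$ and $C$. In either model the three angles differ from the flat ones with a common sign, and by Gauss-Bonnet the differences add up to $O(\ell^2)$.

The point $x=\Psi(\lambda)$ satisfies $\sum\lambda^i\exp_x^{-1}z_i=0$. The Hessian of $\frac12d^2(\cdot,z_i)$ is $g+O(\ell^2)$, so differentiation gives $d\Psi(\xi)=(I+O(\ell^2))\sum\xi^i\exp_x^{-1}z_i$. The remaining claims follow because $\sum\xi^i=0$ and $|\exp_x^{-1}z_i-\exp_x^{-1}z_j|^2=\ell_{ij}^2+O(\ell^4)$.
\end{proof}

For a small triangle with angles bounded below, $\Psi$ is therefore an immersion. It maps $\partial\Delta$ bijectively to the three sides, so it is a diffeomorphism onto the triangle.

Now let $\Omega_n\subset M$ and $\tilde\Omega_n\subset\tilde M$ be compact subsurfaces with geodesic triangulations of the same combinatorial type $T_n$. Suppose their edge lengths come from factors $f_n$ and $\tilde f_n$ for one pair of weights $(\alpha,\eta)$ on $T_n$. We write $\tilde\sigma$ for the triangle corresponding to $\sigma$, and $\ell_\sigma,\tilde\ell_\sigma$ for their longest sides.

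\begin{definition}\label{def:regular}
The sequence is \emph{regular} on $\Omega$, with mesh $\epsilon_n\to0$, if \eqref{eq:S} holds and for every compact $K\subset\Omega$ there are $\vartheta>0$ and a compact $\tilde K\subset\tilde M$ such that, for large $n$:
\begin{enumerate}
\item $K\subset\Omega_n$, and each triangle $\sigma$ meeting $K$ is $\vartheta$-regular with $\ell_\sigma\le\epsilon_n$;
\item the corresponding triangles $\tilde\sigma$ lie in $\tilde K$, and the largest of their sides tends to zero as $n\to\infty$.
\end{enumerate}
The \emph{barycentric discrete conformal map} $\Phi_n$ equals $\tilde\Psi\circ\Psi^{-1}$ on each such $\sigma$.
\end{definition}

Condition (2) is necessary for locally uniform convergence of $\Phi_n$. Since $\tilde\sigma$ may be very thin, we do not know in advance that $\Phi_n$ is injective. We therefore also fix homeomorphisms $\Phi_n':\Omega_n\to\tilde\Omega_n$ that carry each simplex onto the corresponding one. By (2), the distance between $\Phi_n$ and $\Phi_n'$ tends to zero uniformly on compact sets.

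\section{Estimates on the distortion of a triangle}\label{sec:triangle}

In this section $\sigma$ is a $\vartheta$-regular triangle satisfying \eqref{eq:S}, and $\tilde f=f+u$ is any other conformal factor on it. Positive constants $c,C$ depend only on $\vartheta$. We write $\osc_\sigma$ for the oscillation over the three vertices and put
\[
H_i=e^{u_i},\qquad H_\sigma=\max_iH_i,\qquad \omega_\sigma=\osc_\sigma u,\qquad \bar\omega_\sigma=\min(\omega_\sigma,1).
\]
For a function $\varphi$ on the vertices, define
\[
A_\sigma(\varphi)=\sum_i(\theta_i-\tilde\theta_i)\varphi_i .
\]
Note that $A_\sigma$ vanishes on constants.

\begin{lemma}\label{lem:lengths}
We have $|w_i|,|p_{ij}|\le2\ell_\sigma^2$, and the following hold.
\begin{enumerate}
\item[(a)] $|\tilde\ell_{ij}^2-H_\sigma^2\ell_{ij}^2|\le C\bar\omega_\sigma H_\sigma^2\ell_\sigma^2$ and $|\theta_i-\tilde\theta_i|\le C\bar\omega_\sigma$.
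\item[(b)] $\tilde\ell_{ij}^2\ge\vartheta H_iH_j\ell_{ij}^2$.
\item[(c)] There is $L=L(\vartheta)\ge1$ such that $u_i\ge\max(u_j,u_k)+L$ implies $\tilde\theta_i\le\theta_i/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, the numbers $q_i=w_ip_{jk}+p_{ij}p_{ik}$ are nonnegative. Suppose all three $p$'s are negative, with $|p_{jk}|$ the largest. Since $t_{ij}>0$ we have $w_i>|p_{ij}|$, so $q_i<0$, which is impossible. Hence some $p_{ij}\ge0$, and for that edge $w_i\le\ell_\sigma^2$. On every edge $|w_i-w_j|=|t_{ij}-t_{ji}|\ell_{ij}^2\le\ell_\sigma^2$. This bounds the $w$'s, and \eqref{eq:length} then bounds the $p$'s.

The length estimate in (a) follows from $\tilde\ell_{ij}^2=w_iH_i^2+w_jH_j^2+2p_{ij}H_iH_j$. It gives the angle estimate when $\omega_\sigma$ is small, and otherwise that estimate is trivial. For (b), take $H_i\ge H_j$ and write
\[
\tilde\ell_{ij}^2=H_j^2\ell_{ij}^2+2t_{ij}\ell_{ij}^2H_j(H_i-H_j)+w_i(H_i-H_j)^2 .
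\]
For (c), take $H_j\ge H_k$. Then $\tilde\ell_{jk}^2\le CH_j^2\ell_\sigma^2$, so (b) gives $\tilde\ell_{jk}^2/\tilde\ell_{ij}^2\le Ce^{-L}$.
\end{proof}

The next lemma is a quantitative form of the concavity proved in \cite{BPS,Xu}.

\begin{lemma}\label{lem:monotone}
There is $c_1=c_1(\vartheta)\in(0,1]$ such that $A_\sigma(u)\ge c_1\omega_\sigma\bar\omega_\sigma$.
\end{lemma}

\begin{proof}
At any conformal factor consider the matrix $\mathcal L=-\partial\theta/\partial f$. By Proposition \ref{prop:variation} it is symmetric, with quadratic form $\sum(m_{ij}/\ell_{ij})(\varphi_i-\varphi_j)^2$. We regard this as a form on the plane $\R^3/\R(1,1,1)$. Its values on the two Cartesian coordinates add up to $\sum m_{ij}\ell_{ij}$, which is twice the area. So it takes a positive value.

Let $J=\partial\log\ell/\partial f$, and let $J_0,\mathcal L_0$ be the corresponding matrices for vertex scaling of the same flat triangle. The form $\mathcal L_0$ is the Dirichlet energy of the linear interpolant, so it is positive definite. By the chain rule $\mathcal L=\mathcal L_0J_0^{-1}J$. Both $J$ and $J_0$ fix $(1,1,1)$, and $\det J_0=1/4$. Hence the determinant of the form $\mathcal L$ has the sign of
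\[
\det J=t_{12}t_{23}t_{31}+t_{21}t_{32}t_{13}.
\]
Expanding gives
\begin{align*}
\ell_{12}^2\ell_{23}^2\ell_{13}^2\det J&=2(w_1w_2w_3+p_{12}p_{23}p_{13})+\sum_{i\ne j}w_iq_j\\
&=2w_1(w_2w_3-p_{23}^2)+\ell_{23}^2q_1+(w_1+w_3)q_2+(w_1+w_2)q_3 .
\end{align*}
If all $\eta_{ij}\ge0$, the first line is nonnegative. If, say, $\eta_{23}<0$, then $t_{23},t_{32}>0$ at the given factor $f$ forces $\eta_{23}^2<\alpha_2\alpha_3$. The second line is then nonnegative at every factor. So $\mathcal L$ is always positive semidefinite. At a $\vartheta$-regular triangle it is positive definite. Up to scale, the data $(w,p)$ of such triangles form a compact set by Lemma \ref{lem:lengths}. Therefore $\mathcal L(u,u)\ge c\,\omega_\sigma^2$ at $f+su$ whenever $0\le s\omega_\sigma\le c$.

Along $f+su$, $0\le s\le1$, the lengths stay positive by the computation in Lemma \ref{lem:lengths}(b). Where a triangle inequality fails, define the angles to be $\pi,0,0$, as in \cite{BPS}. The angles are then continuous in $s$. Heron's expression for the squared area is analytic in $s$ and positive at $s=0$, so it has finitely many zeros. Between them, the derivative of $-\sum\theta_i(s)u_i$ is $\mathcal L(u,u)$ or zero. Integrating gives $A_\sigma(u)\ge c\,\omega_\sigma^2\min(1,c/\omega_\sigma)$.
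\end{proof}

We will have no lower bound for $u$, so we cannot use it as a test function. A small power of $H$ can be used instead.

\begin{proposition}\label{prop:key}
There is $a=a(\vartheta)\in(0,1]$ with the following property. If $h$ is a positive multiple of $H^a$ and $h_\sigma=\max_ih_i$, then
\[
A_\sigma(h^2)\ge c\,(\osc_\sigma h)^2,\qquad h_\sigma|\theta_i-\tilde\theta_i|\le C\osc_\sigma h .
\]
\end{proposition}

\begin{proof}
We may assume $u_1\le u_2\le u_3=0$ and $h=e^{au}$. Once $a$ is fixed, $\osc_\sigma h=1-e^{-a\omega_\sigma}$ is comparable to $\bar\omega_\sigma$. The second inequality thus follows from Lemma \ref{lem:lengths}(a), and it remains to show $A_\sigma(h^2)\ge c\,\bar\omega_\sigma^2$.

Put $x_i=\theta_i-\tilde\theta_i$, $d_1=u_2-u_1$, and $d_2=u_3-u_2$. Let $k_1\le k_2$ be the slopes of the chords of $e^{2as}$ over $[u_1,u_2]$ and $[u_2,u_3]$, read as derivatives if an interval is a point. Then
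\[
A_\sigma(u)=x_3d_2-x_1d_1,\qquad A_\sigma(h^2)=k_2x_3d_2-k_1x_1d_1 .
\]
Let $L'=8\pi L/c_1$, and take $a$ so small that $e^{-2a(L+L')}\ge1/2$. Four cases cover all possibilities.

If $x_1\ge0$, then $A_\sigma(h^2)\ge k_2A_\sigma(u)\ge c_1(1-e^{-2a\omega_\sigma})\bar\omega_\sigma$.

If $x_1<0$ and $d_2\ge L$, then Lemma \ref{lem:lengths}(c) gives $A_\sigma(h^2)\ge\frac\vartheta2(1-e^{-2aL})$.

If $x_1<0$, $d_2<L$, and $d_1\ge L'$, then Lemma \ref{lem:monotone} gives $|x_1|d_1\ge c_1d_1-\pi L$, so $|x_1|\ge c_1/2$. Also $k_1d_1\ge aL'$ and $k_2d_2\le2aL$. Hence $A_\sigma(h^2)\ge c_1aL'/2-2\pi aL=2\pi aL$.

Finally, if $\omega_\sigma\le L+L'$, then $|k_i-2a|\le4a^2(L+L')$. By Lemmas \ref{lem:lengths}(a) and \ref{lem:monotone}, $A_\sigma(h^2)\ge(2ac_1-Ca^2)\omega_\sigma\bar\omega_\sigma$, with $C$ independent of $a$. This suffices for small $a$.
\end{proof}

For the triangles of a regular sequence that meet a fixed compact set, Lemmas \ref{lem:bary} and \ref{lem:lengths}(a) give
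\begin{equation}\label{eq:distortion}
|\Phi_n^*\tilde g-H_\sigma^2g|_g\le CH_\sigma^2\bigl(\bar\omega_\sigma+\ell_\sigma^2+\tilde\ell_\sigma^2\bigr)\quad\text{on }\sigma .
\end{equation}
From here on, constants may depend on the surfaces and the compact sets, but not on $n$.

\section{Continuity of discrete conformal factors}\label{sec:factors}

Fix a regular sequence and a compact set $K\subset\Omega$. We work in a compact neighborhood of $K$ in $\Omega$, take $n$ large, and drop it from the notation. The constant $r_0>0$ is small compared with the width of this neighborhood and with the injectivity radius on it.

The angle bound has the usual consequences. Vertex degrees are bounded, triangles that touch have comparable sizes, and the triangles touching $\sigma$ cover its $c\ell_\sigma$-neighborhood. Hence
\begin{equation}\label{eq:grading}
\ell_{\sigma'}\le C\bigl(\ell_\sigma+d(\sigma,\sigma')\bigr).
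\end{equation}
Let $\ell(y)$ be the largest $\ell_\sigma$ with $y\in\sigma$, and let $T(y,\rho)$ be the set of triangles meeting the open ball $B(y,\rho)$. By \eqref{eq:grading} there is $\Lambda\ge2$ such that, for $\rho\ge\ell(y)$, these triangles lie in $B(y,\Lambda\rho)$. Comparing areas then gives $\sum_{T(y,\rho)}\ell_\sigma^2\le C\rho^2$.

\begin{lemma}\label{lem:small}
$H_\sigma\ell_\sigma\to0$ as $n\to\infty$, uniformly over triangles meeting $K$.
\end{lemma}

\begin{proof}
At a vertex $i$, the flat angles of both triangulations sum to $2\pi+o(1)$ by Lemma \ref{lem:bary}. So $\tilde\theta_i>\theta_i/2$ in some triangle. By Lemma \ref{lem:lengths}(c), some neighbor $j$ has $u_j>u_i-L$. Part (b) then gives $H_i\ell_{ij}\le C\tilde\ell_{ij}\to0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $N\ge1$ and $r\le\min(r_0,1/N)$, and suppose $H_\sigma\le N$ on $T(y,r)$. Put $h=(H/N)^a$ and $E(\rho)=\sum_{T(y,\rho)}(\osc_\sigma h)^2$. There are $C$ and $\gamma\in(0,1)$, independent of $y,N,r$, such that the following hold.
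\begin{enumerate}
\item[(a)] If $\ell(y)\le\rho\le r/(2\Lambda)$ and $0\le k\le1$, then
\[
E(\rho)\le\frac C{\rho^2}\sum_{T(y,2\Lambda\rho)}\frac{\ell_\sigma^2}{h_\sigma^2}\max_\sigma|h^2-k|^2+C\frac{\rho^2}{r^2}.
\]
In particular, taking $k=0$, we have $E(\rho)\le C$.
\item[(b)] If $\ell(y)\le\rho\le R\le r$, then $E(\rho)\le C(\rho/R)^{2\gamma}\bigl(E(R)+R^2/r^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a function on the vertices with $|\varphi|\le1$ that vanishes outside $B(y,s)$, where $\ell(y)\le s\le r$. The Riemannian angles at each vertex sum to $2\pi$ in both surfaces, and $\tilde\ell_\sigma\le CN\ell_\sigma$. So Lemma \ref{lem:bary} gives
\begin{equation}\label{eq:weak}
\Bigl|\sum_\sigma A_\sigma(\varphi)\Bigr|\le C\sum_{T(y,s)}(\ell_\sigma^2+\tilde\ell_\sigma^2)\le C\frac{s^2}{r^2}.
\end{equation}

For (a), let $0\le\chi\le1$ be a $1/\rho$-Lipschitz function equal to one on $B(y,\Lambda\rho)$ and to zero outside $B(y,2\Lambda\rho)$. Let $\chi_\sigma$ be its largest value at a vertex of $\sigma$, and take $\varphi=\chi^2(h^2-k)$. By Proposition \ref{prop:key},
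\begin{align*}
A_\sigma(\varphi)&=\chi_\sigma^2A_\sigma(h^2)+A_\sigma\bigl((\chi^2-\chi_\sigma^2)(h^2-k)\bigr)\\
&\ge c(\chi_\sigma\osc_\sigma h)^2-C(\chi_\sigma\osc_\sigma h)\frac{\ell_\sigma}{\rho h_\sigma}\max_\sigma|h^2-k| .
\end{align*}
Young's inequality and \eqref{eq:weak} give (a).

For (b), suppose $3\Lambda\rho\le r$. For $\Lambda\rho\le s\le2\Lambda\rho$, let $S_s$ be the set of triangles meeting the circle $\partial B(y,s)$, and let $\Sigma(s)=\sum_{S_s}\osc_\sigma h$. These triangles belong to $T(y,3\Lambda\rho)\setminus T(y,\rho)$. Each lies in $S_s$ for a set of $s$ of measure at most $C\ell_\sigma$. Integrating in $s$ and using Cauchy-Schwarz, we find $s$ with
\[
\Sigma(s)^2\le C\bigl(E(3\Lambda\rho)-E(\rho)\bigr).
\]
Let $h_0$ be the least value of $h$ at a vertex of $S_s$. The union of $S_s$ is connected, so $0\le h-h_0\le\Sigma(s)$ at all its vertices. Take $\varphi=h^2-h_0^2$ in $B(y,s)$ and $\varphi=0$ elsewhere. On $\sigma\in S_s$ we have $|\varphi|\le2h_\sigma\Sigma(s)$, so $|A_\sigma(\varphi)|\le C\Sigma(s)\osc_\sigma h$. On triangles inside the circle, $A_\sigma(\varphi)\ge c(\osc_\sigma h)^2$. Now \eqref{eq:weak} gives $E(\rho)\le C\Sigma(s)^2+C\rho^2/r^2$, and hence
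\[
E(\rho)\le\frac C{C+1}E(3\Lambda\rho)+\frac{\rho^2}{r^2}.
\]
Iterating this inequality proves (b).
\end{proof}

We extend $H$ over each triangle by interpolating $H^a$ linearly in barycentric coordinates.

\begin{proposition}\label{prop:holder}
Let $x\in K$, $N\ge1$, and $r\le\min(r_0,1/N)$. If $H_\sigma\le N$ on $T(x,2r)$, then $h=(H/N)^a$ satisfies $\osc_\sigma h\le C(\ell_\sigma/r)^\gamma$ for $\sigma\in T(x,r)$, and
\[
|h(y)-h(y')|\le C\bigl(d(y,y')/r\bigr)^\gamma\qquad\text{for }y,y'\in B(x,r/4).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:energy} applies at each $y\in B(x,r)$. It gives $E(\rho)\le C(\rho/r)^{2\gamma}$ for $\ell(y)\le\rho\le r/(2\Lambda)$. Taking $\rho=\ell(y)$ proves the first claim, which is trivial if $\ell(y)>r/(2\Lambda)$.

Now let $y\in B(x,r/2)$, and let $\rho/r$ be less than a small constant. We claim that $\int_{B(y,\rho)}|\nabla h|^2\le C(\rho/r)^{2\gamma}$. If $\rho\ge c\ell(y)$, the integral is at most $CE(\rho/c)$. If $\rho<c\ell(y)$, the ball meets only triangles of size comparable to $\ell(y)$, and the first claim gives $|\nabla h|\le C\ell(y)^{\gamma-1}r^{-\gamma}$ there. This proves the claim, and Proposition \ref{prop:morrey} finishes the proof.
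\end{proof}

\section{Convergence}\label{sec:convergence}

\subsection{Convergence of maps}
We will pass to the limit both with and without rescaling, so we treat the two cases together. Fix an isothermal coordinate near $x_0\in\Omega$ and let $\iota_n(z)=x_n+z/N_n$, where $x_n\to x_0$ and either $N_n=1$ or $N_n\to\infty$. The metrics $N_n^2\iota_n^*g$ converge to a metric $g_\infty$ conformal to $|dz|^2$. We write $H_n=e^{u_n}$, extended as above.

\begin{proposition}\label{prop:limit}
Let $D$ be a disk such that $\iota_n(D)$ stays in a compact part of the chart, and suppose $H_\sigma\le CN_n$ for all triangles meeting $\iota_n(D)$. Then along a subsequence, uniformly on compact subsets of $D$,
\[
G_n:=\Phi_n\circ\iota_n\to G,\qquad (H_n/N_n)\circ\iota_n\to H_\infty,\qquad G_n^*\tilde g\to H_\infty^2g_\infty=G^*\tilde g,
\]
where $G$ is a constant or a conformal embedding.
\end{proposition}

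\begin{proof}
Apply Proposition \ref{prop:holder} with $N=CN_n$ and $r$ a small multiple of $1/N_n$. By Arzel\`a-Ascoli, a subsequence of $(H_n/N_n)\circ\iota_n$ converges to a continuous function $H_\infty\ge0$. Moreover
\[
\osc_\sigma h\le C\min\bigl\{(H_\sigma/N_n)^a,\,(N_n\ell_\sigma)^\gamma\bigr\}\to0,
\]
because the product of $H_\sigma/N_n$ and $N_n\ell_\sigma$ tends to zero by Lemma \ref{lem:small}. Since $(H_\sigma/N_n)^2\bar\omega_\sigma\le C\osc_\sigma h$, estimate \eqref{eq:distortion} gives $G_n^*\tilde g\to H_\infty^2g_\infty$. In particular the $G_n$ are locally uniformly Lipschitz. They take values in a compact set, so a subsequence converges to a map $G$.

Near a point of $D$, use an isothermal coordinate on $\tilde M$. After passing to a subsequence and conjugating this coordinate if necessary, the embeddings $\Phi_n'\circ\iota_n$ preserve orientation. Since the limit metric is conformal, $|\partial G_n||\bar\partial G_n|\to0$ uniformly. Fix $\delta>0$. Where $H_\infty\ge\delta$ we have $\omega_\sigma\to0$, so the angles of $\tilde\sigma$ are eventually bounded below. There $\Phi_n$ maps $\sigma$ diffeomorphically onto $\tilde\sigma$ with the orientation of $\Phi_n'$, so $|\bar\partial G_n|\le|\partial G_n|$. Elsewhere $|dG_n|\le C\delta$ for large $n$. Hence $\bar\partial G_n\to0$ uniformly, and $G$ is holomorphic by Weyl's lemma.

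For a cutoff function $\chi$, the $\partial$ and $\bar\partial$ derivatives of $\chi(G_n-G)$ have the same $L^2$ norm. So $dG_n\to dG$ locally in $L^2$, and $G^*\tilde g=H_\infty^2g_\infty$.

If $G$ is not constant, it has nonzero local degree at every point. If two points had the same image, the maps $\Phi_n'\circ\iota_n$ would eventually take that value near both of them, which is impossible. So $G$ is injective, and hence a conformal embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $H_n$ is bounded on each compact set for large $n$. Apply Proposition \ref{prop:limit} with $N_n=1$ to countably many disks covering $\Omega$, and take a diagonal subsequence. Since $\Omega$ is connected, the limit $\Phi$ is either constant or a local conformal embedding. The first case is (ii). In the second, $\Phi$ is injective by the same degree argument and $e^F=H_\infty^2>0$. Proposition \ref{prop:rate} below supplies the remaining parts of (i).

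Otherwise, along a subsequence there are vertices $v_n\to x_0\in\Omega$ with $H_n(v_n)\to\infty$. Put $\delta_n=H_n(v_n)^{-1/2}$, and let $x_n$ be a vertex maximizing $(\delta_n-d(v_n,\cdot))H_n$. Put
\[
N_n=H_n(x_n),\qquad \rho_n=\tfrac12\bigl(\delta_n-d(v_n,x_n)\bigr).
\]
Then $N_n\rho_n\to\infty$, and $H_n\le2N_n$ at the vertices in $B(x_n,\rho_n)$. Lemma \ref{lem:small} gives $N_n\ell(x_n)\to0$, so all triangles of $T(x_n,\rho_n/\Lambda)$ lie in this ball. Proposition \ref{prop:limit} therefore applies on every disk, with $H_\infty(0)=1$. We obtain a conformal embedding $G:\C\to\tilde M$ with relatively compact image.

Lift $G$ to the universal cover of $\tilde M$. By uniformization, either the cover is the plane and the lift is onto, or the cover is the sphere and the lift omits one point. Since $G$ is injective, the covering is trivial. The plane is excluded by relative compactness. So $\tilde M$ is a sphere and $G$ omits a single point $q$.

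Let $U$ be any neighborhood of $x_0$. By degree, $\Phi_n'(U)$ eventually contains any given compact subset of $\tilde M\setminus\{q\}$. Since $\Phi_n'$ is injective, it converges to $q$ uniformly outside $U$. This is (iii).
\end{proof}

\subsection{The rigidity estimate}

\begin{proposition}\label{prop:rate}
In a regular sequence, suppose that $\Phi_n$ converges to a conformal embedding $\Phi$ and $2u_n\to F$, uniformly on compact sets. Then \eqref{eq:rate} holds and $d\Phi_n\to d\Phi$ in $L^\infty$ on compact sets.
\end{proposition}

\begin{proof}
The statements are local. Choose isothermal coordinates in which $\Phi$ is holomorphic near $\overline\D$. Since $u_n$ is bounded, Section \ref{sec:factors} applies with fixed $N$ and $r$. The function $h$ is bounded below, and $\osc_\sigma h$ is comparable to $\omega_\sigma$. In particular $\omega_\sigma\le C\ell_\sigma^\gamma$. By \eqref{eq:distortion}, on each triangle $\sigma$ with vertex $v$,
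\begin{equation}\label{eq:beltrami}
|\bar\partial\Phi_n|+\bigl|H_n(v)-b_n|\partial\Phi_n|\bigr|\le C(\omega_\sigma+\ell_\sigma^2).
\end{equation}
Here $b_n(z)$ is the ratio of the length densities of $\tilde g$ at $\Phi_n(z)$ and of $g$ at $z$. The functions $b_n$ are uniformly Lipschitz.

Choose $\sigma$ and $y\in\sigma\cap\overline\D$ to maximize $(1-|y|)\omega_\sigma$, and put $d=1-|y|$ and $\omega=\omega_\sigma$. We show that $d\omega\le C\epsilon_n$. Let $\rho=\Theta\epsilon_n$, where $\Theta\ge1$ will be fixed below. If $d\le C_1\rho$ there is nothing to prove. Otherwise, for a suitable constant $C_1$, the triangles of $T(y,2\Lambda\rho)$ lie in the disk $D'$ about $y$ of radius $C_1\rho/4<d/4$.

Let $D''$ be the disk of radius $d/2$ about $y$. By maximality, $\omega_{\sigma'}\le2\omega$ for all $\sigma'$ meeting $D''$. Let $\xi=1_{D''}\bar\partial\Phi_n$, and write $\Phi_n=P+\mathcal C\xi$ on $D''$, where $\mathcal C$ is the Cauchy transform and $P$ is holomorphic. Since $|P-\Phi_n(y)|\le Cd$, we have $|P''|\le C/d$ on $D'$. By Proposition \ref{prop:bmo} and \eqref{eq:beltrami}, the root mean square deviation of $\partial\Phi_n$ from its mean on $D'$ is at most $C(\omega+\rho/d)$. Using \eqref{eq:beltrami} again, we find $k\in[0,1]$ with
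\[
\rho^{-2}\sum_{\sigma'\in T(y,2\Lambda\rho)}\ell_{\sigma'}^2\max_{\sigma'}|h^2-k|^2\le C(\omega+\rho/d)^2 .
\]
The two parts of Lemma \ref{lem:energy} now give
\[
\omega\le CE(\epsilon_n)^{1/2}\le C\Theta^{-\gamma}(\omega+\rho/d),
\]
with $C$ independent of $\Theta$. Fix $\Theta$ so that $C\Theta^{-\gamma}\le1/2$. Then $d\omega\le\Theta\epsilon_n$. This proves the first estimate in \eqref{eq:rate} near the origin, and \eqref{eq:distortion} gives the second. A finite cover gives both on any compact set.

Now let $\xi=1_\D\bar\partial\Phi_n$ and write $\Phi_n=P_n+\mathcal C\xi$ on $\D$. The holomorphic functions $P_n$ converge to $\Phi$, so $P_n'\to\Phi'$ locally uniformly. Let $vw$ be an edge of a triangle $\sigma\subset\D$. By \eqref{eq:grading} and \eqref{eq:beltrami}, $|\xi(z)|\le C\min\{\epsilon_n,(\ell_\sigma+|z-v|)^\gamma\}$. Therefore
\[
\frac{|\mathcal C\xi(v)-\mathcal C\xi(w)|}{|v-w|}\le\int_\D\frac{|\xi(z)|\,dA}{|z-v||z-w|}\le C\epsilon_n\log\frac1{\epsilon_n}.
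\]
So the difference quotients of $\Phi_n$ along edges converge locally uniformly to $\Phi'$. By the last claim of Lemma \ref{lem:bary} and the angle bound, $d\Phi_n\to d\Phi$.
\end{proof}

\begin{remark}
The order of the first estimate in \eqref{eq:rate} cannot be improved. If the triangles all have size comparable to $\epsilon_n$ and $F$ is not constant, then $u_n$ changes by a definite amount along some path of $O(1/\epsilon_n)$ edges.
\end{remark}

\begin{remark}
Suppose $|w_i|\le C\ell_\sigma^2$ and $\omega_\sigma\to0$ uniformly on compact sets. The estimates of Section \ref{sec:triangle} are then needed only for small $\omega_\sigma$, where they follow from regularity and compactness without \eqref{eq:S}. So for such weights, of any sign, LDCR without a rate can replace \eqref{eq:S} in Theorem \ref{thm:main}.
\end{remark}

In the plane we obtain an analogue of the He-Rodin estimate \cite{HR} for all the structures considered here.

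\begin{corollary}\label{cor:rigidity}
For each $\vartheta$ there are $C$ and $m_0$ with the following property. Suppose a planar triangulation satisfies \eqref{eq:S}, has $\vartheta$-regular triangles with sides at most one, and covers the disk of radius $m\ge m_0$ about a vertex $v$. Suppose $f+u$ gives the lengths of an embedded planar triangulation with angles at least $\vartheta$. Then $|u(v)-u(w)|\le C/m$ for every neighbor $w$ of $v$. In particular, if the first triangulation covers the plane, the two are similar.
\end{corollary}

\begin{proof}
Otherwise there are examples with $m_n\to\infty$ and $m_n|u_n(v_n)-u_n(w_n)|\to\infty$. Rescale the disks to $\D$, and normalize the images by similarities so that $\Phi_n(0)=0$ and $\Phi_n(1/2)=1$. This changes $u_n$ by a constant. The $\Phi_n$ are uniformly quasiconformal embeddings in $\C$, so they are locally bounded and equicontinuous. The sequence is thus regular with $\epsilon_n=1/m_n$. Only case (i) of Theorem \ref{thm:main} can occur, and \eqref{eq:rate} gives a contradiction.
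\end{proof}

\section{Sequences with nonconformal limits}\label{sec:examples}

Each example below is planar and violates just one requirement of Definition \ref{def:regular}. We take $\Omega$ to be the open unit square. In the first two examples, the sequence is obtained by scaling both triangulations by $1/n$.

\begin{example}[The sign conditions]
Tile the plane by translates of a rhombus with half-diagonals $\sqrt A$ and $\sqrt B$, where $A+B=8$, and cut each rhombus along its diagonals. Let $f=0$, so that $\eta$ is determined by $\alpha$ and the lengths. Let $\tilde f=0$ at the corners.

First take $(A,B)=(5,3)$, with $\alpha=0$ at the corners and $\alpha=-2$ at the centers. Then $\eta=7/2$ and $5/2$ on the half-diagonals and $\eta=4$ on the sides. All $t_{ij}$ are positive, and the second inequality in \eqref{eq:S} holds. Setting $e^{\tilde f}=2$ at the centers produces the rhombic tiling with $(A,B)=(6,2)$. So $\Phi_n$ is the linear map $\diag(\sqrt{6/5},\sqrt{2/3})$.

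Next take $(A,B)=(6,2)$ and $\alpha=8$ everywhere. Then $\eta=-5,-7,-4$ and all $t_{ij}=1/2$, and only the second inequality in \eqref{eq:S} fails. Setting $e^{\tilde f}=1/2$ at the centers produces $(A,B)=(5,3)$. Now $\Phi_n$ is the inverse of the previous map.
\end{example}

\begin{example}[The edge centers]
Cut each square of $\Z^2$ along its diagonals. Let $\alpha=0$ at lattice points and $\alpha=1$ at centers. Let $\eta=1/2$ on the sides and $\eta=0$ on the half-diagonals. Then \eqref{eq:S} holds, but some $t_{ij}$ vanish. For small $s>0$, send the lattice point $(j,k)$ to
\[
\Bigl(j\cosh s+\tfrac12(-1)^{j+k}\sinh s,\ k\sqrt{1-\sinh^2s}\Bigr),
\]
and put $\tilde f(j,k)=2(-1)^{j+k}js$. Each square becomes an isosceles trapezoid with bases $e^{\pm s}$ and legs $1$, as \eqref{eq:length} requires. Send its center to the circumcenter of the trapezoid, and let $e^{\tilde f}$ there be the circumradius. The maps converge to $\diag(\cosh s,\sqrt{1-\sinh^2s})$.
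\end{example}

\begin{example}[The angle bound]\label{ex:spiral}
This is a thin version of the spirals in \cite{Bu2,LSW}. Let $\epsilon=1/n$ and $b^2=2(\cosh\epsilon^2-1)+(1-\cos\epsilon)^2$. For $j+k$ even, place a vertex $(j,k)$ at $kb+ij\sin\epsilon$, and join it to $(j\pm2,k)$ and $(j\pm1,k\pm1)$. The squared edge lengths are $4\sin^2\epsilon$ and $2\cosh\epsilon^2-2\cos\epsilon$. Send $(j,k)$ to $\exp(k\epsilon^2+ij\epsilon)$. The identity
\[
|e^{x+iy}-e^{x'+iy'}|^2=e^{x+x'}\bigl(2\cosh(x-x')-2\cos(y-y')\bigr)
\]
shows that this is a vertex scaling with $u=k\epsilon^2$. Since $e^{-\epsilon^2}<\cos\epsilon$, the image of the edge from $(j-1,k)$ to $(j+1,k)$ passes between the images of $(j,k-1)$ and $(j,k+1)$. So the image triangulation is embedded over $\Omega$. As $b/\epsilon^2\to\sqrt5/2$, the maps converge to $x+iy\mapsto\exp(2x/\sqrt5+iy)$.
\end{example}

\section{Vertex scaling convergence of simply connected domains}\label{sec:delaunay}

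In this section we prove Theorem \ref{thm:delaunay}. The argument is independent of the previous sections.

\subsection{Discrete Riemann mappings}
Let $\Omega\subsetneq\C$ be a simply connected domain, let $V$ be closed and discrete in $\Omega$, and let $X=V\cup(\hat\C\setminus\Omega)$. An open disk is \emph{empty} if it misses $X$. In our setting the empty disks have bounded radii. The \emph{dome} $S$ is the boundary of the hyperbolic convex hull of $X$ in the upper half-space $\{(z,t):t>0\}$. It is the graph over $\Omega\setminus V$ of
\[
\tau(z)=\sup\bigl\{\sqrt{(R^2-|z-c|^2)_+}\,:\,B(c,R)\text{ is empty}\bigr\}.
\]
Since $\tau^2+|z|^2$ is convex, $\tau$ is locally Lipschitz on $\Omega\setminus V$. Where the empty disks stay away from $\partial\Omega$, the dome consists of ideal polygons lying over the Delaunay cells of $V$.

The set $V$ is a \emph{discrete approximation} of $\Omega$ if it meets both sides of every crosscut. In that case Luo, Luo, Rao, and Zhao \cite{LLRZ} construct a discrete approximation $W$ of $\D$ and an orientation-preserving isometry $I:S\to\tilde S$ between the two domes, with their hyperbolic path metrics. It matches the cusps at $V$ with those at $W$. Vertical projection turns $I$ into an orientation-preserving homeomorphism $\phi:\Omega\to\D$ with $\phi(V)=W$. This map, or its restriction to $V$, is the \emph{discrete Riemann mapping}.

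An inversion at $v\in V$ turns the cusp at $v$ into a vertical cylinder over the boundary of the Euclidean convex hull of the inverted set $X\setminus\{v\}$. After inverting at both $v$ and $\phi(v)$, the isometry multiplies large heights by the ratio of the two perimeters. Hence the \emph{scale factor}
\[
H(v)=\lim_{S\ni x\to v}\frac{t(I(x))}{t(x)}
\]
exists and is positive. If $v,w\in V$ lie on the boundary of an empty disk, the hyperbolic line joining them lies in $S$, and $I$ does not increase the distance in $\mathbb H^3$ between points of that line. Using $2\sinh(d/2)=|x-x'|/\sqrt{tt'}$ and letting $x\to v$, $x'\to w$, we get
\begin{equation}\label{eq:edge}
|\phi(v)-\phi(w)|^2\le H(v)H(w)|v-w|^2 .
\end{equation}
By symmetry, equality holds on edges that are Delaunay on both sides. This is vertex scaling with $H=e^u$.

\subsection{Compactness}
Let $G$ be a locally Lipschitz function on $\Omega\setminus V$, and let $\mathcal D(G)$ be the Dirichlet integral of its lift to $S$. This is the same for the Euclidean and hyperbolic metrics on $S$, so $\mathcal D(G)=\tilde{\mathcal D}(G\circ\phi^{-1})$.

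\begin{lemma}\label{lem:lengtharea}
Suppose all empty disks have radius at most $\delta$. For $r\ge\delta$, the part of $S$ over a disk of radius $r$ has Euclidean area at most $Cr^2$. For any $\zeta\in\C$ and integer $m\ge1$, there is $r\in(\delta,2^m\delta)$ such that $\partial B(\zeta,r)$ misses $V$ and the total variation of $G$ on $\Omega\cap\partial B(\zeta,r)$ is at most $C\sqrt{\mathcal D(G)/m}$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Along a line, $\tau$ is the upper envelope of zero and a family of semicircles. For a finite family, each positive local maximum is the top of a semicircle, so within distance $s$ of it the envelope drops by at most $s$. The total variation on a segment of length $2r$ is therefore at most $2r+2\delta$. This bound passes to the limit of finite families. Integrating $1+|\tau_x|+|\tau_y|$ gives the area bound.

One of the $m$ annuli $2^j\delta<|z-\zeta|<2^{j+1}\delta$ carries at most $\mathcal D(G)/m$ of the Dirichlet integral. We have $|\nabla G|\,dx\,dy\le|\nabla_SG|\,dA_S$. By Cauchy-Schwarz, the integral of $|\nabla G|$ over this annulus is at most $C2^j\delta\sqrt{\mathcal D(G)/m}$. Now average over the radius.
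\end{proof}

\begin{lemma}\label{lem:compact}
In the setting of Theorem \ref{thm:delaunay}, the radii of the empty disks of $W_n$ tend uniformly to zero. Every subsequence has a further subsequence along which $\phi_n\to\psi$ and $\phi_n^{-1}\to\psi^{-1}$ locally uniformly, where $\psi:\Omega\to\D$ is a homeomorphism.
\end{lemma}

\begin{proof}
The empty disks of $V_n$ have radius at most $1/n$. The area of $\tilde S_n$ is bounded, so $\mathcal D(\phi_n)\le C$. By Lemma \ref{lem:lengtharea}, for large $n$ each interior point is surrounded by a small circle with short image. Since $\phi_n$ is a homeomorphism, the enclosed disk has small image. So the sequence is locally equicontinuous.

Let $\epsilon>0$, and suppose $z\in\Omega$ is close enough to $\partial\Omega\cup\{\infty\}$, depending only on $\epsilon$. For large $n$, Lemma \ref{lem:lengtharea} gives a circle, centered on $\partial\Omega$ and separating $z$ from $p$, whose part in $\Omega$ has image of length less than $\epsilon$. This circle meets the connected set $\hat\C\setminus\Omega$. So each of its arcs in $\Omega$ is mapped to within $\epsilon$ of $\partial\D$. The preimage of the segment $[0,\phi_n(z)]$ crosses the circle, and hence $|\phi_n(z)|>1-\epsilon$.

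It follows that the maps $\phi_n^{-1}$ send any compact subset of $\D$ into a fixed compact subset of $\Omega$. With equicontinuity, this shows that $W_n$ becomes dense in $\D$, which is the first claim. So Lemma \ref{lem:lengtharea} applies on $\tilde S_n$ with $\delta\to0$. We use it for $G\circ\phi_n^{-1}$, where $G$ is Lipschitz with compact support in $\Omega$. These functions have bounded Dirichlet integrals, by the area bound for $S_n$.

Taking $G(z)=z$ on a large compact set shows that the $\phi_n^{-1}$ are locally equicontinuous. Next, suppose that $\phi_n(z)\to\zeta\in\partial\D$ along a subsequence, and take $G=1$ on a path from $p$ to $z$. For any $\delta>0$ and large $n$, the function $G\circ\phi_n^{-1}$ varies by at least one on every circle about $\zeta$ with radius in $(\delta,1)$. This contradicts Lemma \ref{lem:lengtharea}. So subsequential limits of $\phi_n$ and $\phi_n^{-1}$ take values in $\D$ and $\Omega$, and they are inverse to each other.
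\end{proof}

\subsection{A Schwarz-Pick lemma}
The following is a form of the maximum principle of \cite{LSW,DGM} in which the corners of the two polygons need not correspond.

\begin{lemma}\label{lem:polygons}
Let $\Gamma,\tilde\Gamma$ be arc length parameterizations of two convex polygons with the same perimeter $P$. Let $o$ be any point, and let $\tilde o$ be interior to the second polygon. Then $|\tilde\Gamma(s)-\tilde o|\le|\Gamma(s)-o|$ for some $s$.
\end{lemma}

\begin{proof}
Suppose not. Moving $o$ to the nearest point of the first polygonal region, and then slightly inward, we may assume that $o$ is interior. The periodic functions $Y_0=|\Gamma-o|^2<Y_1=|\tilde\Gamma-\tilde o|^2$ both satisfy $Y''\le2$ as distributions and $4Y-Y'^2\ge c>0$. For both, the total angle
\[
\Theta(Y)=\int_0^P\frac{\sqrt{4Y-Y'^2}}{2Y}\,ds
\]
equals $2\pi$. The two inequalities are preserved by mollification and by convex combination. Mollify, put $Y=(1-\mu)Y_0+\mu Y_1$, and integrate by parts to get
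\[
\frac d{d\mu}\Theta(Y)=-\int_0^P\frac{2(2-Y'')(Y_1-Y_0)}{(4Y-Y'^2)^{3/2}}\,ds\le-c'\int_0^P(2-Y'')\,ds=-2c'P .
\]
Here $c'>0$ does not depend on the mollification. Hence $\Theta(Y_1)<\Theta(Y_0)$, a contradiction.
\end{proof}

For a disk $D=B(c,\rho)$, let $Q_D(z)=(\rho^2-|z-c|^2)/\rho$.

\begin{proposition}\label{prop:schwarz}
Let $\phi_n\to\psi$ as in Lemma \ref{lem:compact}. Let $D,\tilde D$ be disks with $\overline D\subset\Omega$ and $\psi(\overline D)\subset\tilde D$. Then for large $n$,
\[
H_n(v)\,Q_D(v)\le Q_{\tilde D}(\phi_n(v))\qquad\text{for all }v\in V_n\cap D .
\]
The corresponding statement holds for the inverse maps.
\end{proposition}

\begin{proof}
The proof is the same in both directions. The empty disks shrink on both sides. So for large $n$ the domes are polyhedral over neighborhoods of $\overline D$ and $\psi(\overline D)$. Moreover, if $e$ is a Delaunay edge with an endpoint in $D$, then every Delaunay cell of $W_n$ that meets $\phi_n(e)$ has its circumdisk in $\tilde D$. We fix such an $n$.

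Let $\lambda(z,t)=(\rho^2-|z-c|^2-t^2)/(\rho t)$. This is twice the hyperbolic sine of the signed distance to the hemisphere over $D$, so $\lambda''=\lambda$ along hyperbolic lines. Define $\tilde\lambda$ in the same way from $\tilde D=B(\tilde c,\tilde\rho)$. The edge of $S$ over $e$ is mapped to a geodesic of $\tilde S$, and we claim that along this geodesic
\begin{equation}\label{eq:concave}
\tilde\lambda>0,\qquad\tilde\lambda''\le\tilde\lambda\quad\text{as distributions.}
\end{equation}
Positivity holds because each face it meets lies on a hemisphere over a disk $B(c',\rho')\subset\tilde D$. On that face the vector $(z-c',t)$ is normal and points into the convex hull. The derivative of $\tilde\lambda$ along this vector is
\[
\frac{|\tilde c-c'|^2-\rho'^2-\tilde\rho^2}{\tilde\rho\,t}<0 .
\]
Where the geodesic crosses an edge, its tangent vector jumps by a nonnegative combination of two such normals. This proves \eqref{eq:concave}.

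For vertices $w$ in $D$ or adjacent to one in $D$, put
\[
\kappa(w)=\frac{H_n(w)Q_D(w)}{Q_{\tilde D}(\phi_n(w))}=\lim_{S\ni x\to w}\frac{\lambda(x)}{\tilde\lambda(I(x))}.
\]
Outside $D$ we have $\kappa\le0$. Suppose $\kappa$ has a maximum greater than one, at $v\in D$.

Apply M\"obius transformations that send $v$ and $\phi_n(v)$ to $\infty$. The two cusps become cylinders over convex polygons, which we scale to have the same perimeter. Then $I(\Gamma(s),t)=(\tilde\Gamma(s),t)$ for large $t$ and suitable arc length parameterizations. The disks $D,\tilde D$ become the exteriors of disks $B(o,R)$ and $B(\tilde o,\tilde R)$, and
\[
\lambda=\frac{|z-o|^2+t^2-R^2}{Rt},\qquad\tilde\lambda=\frac{|z-\tilde o|^2+t^2-\tilde R^2}{\tilde Rt}.
\]
Hence $\kappa(v)=\tilde R/R>1$. The circumdisks at $\phi_n(v)$ become the outer half-planes of the sides of $\tilde\Gamma$. They miss $B(\tilde o,\tilde R)$, so $\tilde o$ is interior to $\tilde\Gamma$.

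Let $w=\Gamma(s)$ be a corner of the first polygon. The vertical line over $w$ is an edge of $S$, with arc length $\log t$. By \eqref{eq:concave}, $t\tilde\lambda(I(w,t))$ is a positive concave function of $t^2$. For large $t$ it equals
\[
\bigl(|\tilde\Gamma(s)-\tilde o|^2+t^2-\tilde R^2\bigr)/\tilde R,
\]
so it is bounded above by this expression for all $t$. Letting $t\to0$ and using $\kappa(w)\le\tilde R/R$, we obtain
\[
|\Gamma(s)-o|^2-R^2\le|\tilde\Gamma(s)-\tilde o|^2-\tilde R^2 .
\]
Thus $|\tilde\Gamma-\tilde o|^2-|\Gamma-o|^2$ is positive at the corners of $\Gamma$. It is concave between them, since there the second derivative of the first term is at most $2$ and that of the second is exactly $2$. So it is positive everywhere, contradicting Lemma \ref{lem:polygons}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delaunay}]
Let $\psi$ be a subsequential limit as in Lemma \ref{lem:compact}. By Proposition \ref{prop:schwarz}, $H_n$ and $1/H_n$ are locally bounded. Apply Proposition \ref{prop:spanner} to the points of $V_n$ in a closed disk in $\Omega$. Paths between vertices near the center stay well inside this disk, so for large $n$ their edges are chords of empty disks. By \eqref{eq:edge}, $\psi$ is locally Lipschitz. The same argument applies to $\psi^{-1}$.

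Let $\psi$ be differentiable at $z_0$, with singular values $s_1\ge s_2>0$, and let $v_n\in V_n$ tend to $z_0$. After rigid motions we have $z_0=\psi(z_0)=0$ and $d\psi(0)=\diag(s_1,s_2)$. Fix $0<\beta<1$, and let $D$ be the disk of radius $\delta$ centered at $i(1-\beta)\delta$. Then $Q_D(0)=\beta(2-\beta)\delta$. As $\delta\to0$, the compact set $\psi(\overline D)$ lies in a half-plane $y>-s_2\beta\delta-o(\delta)$. It therefore lies in a large disk $\tilde D$ contained in this half-plane, and $Q_{\tilde D}(0)\le2s_2\beta\delta+o(\delta)$.

Apply Proposition \ref{prop:schwarz}, and let $n\to\infty$, then $\delta\to0$, then $\beta\to0$. This gives $\limsup H_n(v_n)\le s_2$. The same argument for the inverse maps gives $\limsup1/H_n(v_n)\le1/s_1$. Hence
\[
s_1\le\liminf H_n(v_n)\le\limsup H_n(v_n)\le s_2\le s_1 .
\]
So $\psi$ is an orientation-preserving Lipschitz homeomorphism, locally, whose derivative is a similarity almost everywhere. By Weyl's lemma it is holomorphic. The displayed inequalities now hold at every point, which means that $H_n\to|\psi'|$ uniformly on compact sets.

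Since $\psi(p)=0$, every subsequential limit is a rotation of $\Phi$. Fix $p'\ne p$ in $\Omega$ and choose $\theta_n$ so that $e^{i\theta_n}\phi_n(p')/\Phi(p')>0$. Then the whole sequence $e^{i\theta_n}\phi_n$ converges to $\Phi$.
\end{proof}

\section{Discussion}

We now compare these results with earlier work and indicate where the methods come from.

The barycentric maps and the use of pullback metrics are due to Glickenstein and Sidbury \cite{GS}, and \eqref{eq:distortion} is a version of their main estimate. Their theorem is stated for arbitrary weights. Its length estimate bounds the three terms of \eqref{eq:length} separately, as is permitted when $\alpha,\eta\ge0$, and all such weights satisfy \eqref{eq:S}. For vertex scaling and circle packing, every admissible sequence of \cite{GS} on a connected open set is regular. For other weights we add the lower bound on $t_{ij}$ in the domain.

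For circle packings in the plane, convergence of derivatives was already known, and He and Schramm \cite{HS} proved it without any bound on valence. Theorem \ref{thm:delaunay} is a vertex scaling counterpart of their convergence of maps and of ratios of radii.

Earlier results for vertex scaling are of two kinds. B\"ucking \cite{Bu1}, Gu-Luo-Wu \cite{GLW}, and Wu-Zhu \cite{WZ} construct discrete solutions near a known smooth one, on acute or uniformly Delaunay triangulations. They obtain existence, which Theorem \ref{thm:main} does not address. Luo-Sun-Wu \cite{LSW} and Lin-Liu \cite{LL} treat the Riemann mapping problem on equilateral triangulations. Lin and Liu allow flips and obtain convergence up to the boundary. Theorem \ref{thm:delaunay} allows arbitrary nets, but is an interior statement.

It is noted in \cite{GS} that no rate was known in the rigidity lemma of \cite{LSW}. Corollary \ref{cor:rigidity} gives the rate $1/m$ for embedded, uniformly nondegenerate images. For triangulations with bounded edge lengths, it also removes the Delaunay hypotheses from the rigidity theorem of Dai and Wu \cite{DW}. Luo, Luo, and Rao \cite{LLR} instead keep the Delaunay condition and remove nondegeneracy.

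The sign of the determinant in Lemma \ref{lem:monotone} is studied geometrically in \cite{DG}. Lemma \ref{lem:energy} adapts the Caccioppoli inequality and Widman's hole-filling argument \cite{Wi}, and the rescaling in Section \ref{sec:convergence} is in the manner of Zalcman's lemma. Area bounds for domes and their use for compactness appear in \cite{LW,LL}, and \cite{LL} also uses a comparison principle that allows flips. The idea of deriving a Schwarz lemma for vertex scaling from a hyperbolic maximum principle is due to Dai and Wu \cite{DW}, who follow He's work on disk patterns.

Two questions remain open here. The first is whether Theorem \ref{thm:delaunay} extends to weighted Delaunay triangulations of Riemannian surfaces. The second is suggested by Example \ref{ex:spiral}, in which the circumradii do not tend to zero. For vertex scaling without the Delaunay condition, is the limit always conformal when the circumradii in the domain do tend to zero?

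\section{Appendix}
We state the results from the literature that were used above.

\subsection{Analysis}
\begin{proposition}[Morrey; see Theorem 7.19 of \cite{GiT}]\label{prop:morrey}
Let $h$ be a continuous $W^{1,2}$ function on a planar disk, and let $0<\gamma<1$. If $\int_{B(y,\rho)}|\nabla h|^2\le A^2\rho^{2\gamma}$ for all balls in the disk, then $|h(y)-h(y')|\le C(\gamma)A|y-y'|^\gamma$ on the concentric disk of half the radius.
\end{proposition}

\begin{proposition}[See Chapter 4 of \cite{AIM}]\label{prop:bmo}
Let $\xi$ be bounded with compact support, and let $\mathcal C\xi(z)=\frac1\pi\int\frac{\xi(\zeta)}{z-\zeta}\,dA$. Then $\bar\partial\mathcal C\xi=\xi$. On every disk, the root mean square deviation of $\partial\mathcal C\xi$ from its mean is at most $C\|\xi\|_\infty$, where $C$ is absolute.
\end{proposition}

\subsection{Triangulations}
\begin{proposition}[Glickenstein \cite{Gl}]\label{prop:variation}
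In a nondegenerate triangle with lengths \eqref{eq:length}, erect the perpendicular to each side $ij$ at signed distance $t_{ij}\ell_{ij}$ from $i$. The three perpendiculars meet in a point. If $m_{ij}$ is its signed distance to the side $ij$, positive on the side of the triangle, then $\partial\theta_i/\partial f_j=m_{ij}/\ell_{ij}$ for $j\ne i$, and $\sum_j\partial\theta_i/\partial f_j=0$.
\end{proposition}

\begin{proposition}[Keil-Gutwin \cite{KG}]\label{prop:spanner}
Any two points $v,w$ of a finite planar set are joined by a path of Delaunay edges of total length at most $2.42\,|v-w|$. Here a Delaunay edge joins two points of the set on the boundary of an open disk that misses the set.
\end{proposition}

\end{document}
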